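\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{\bar{\mathfrak{p}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dR}{\mathrm{dR}}

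\title{The rational points of the Furio--Lombardo quartic: a $2$-adic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furio and Lombardo conjectured that a certain twist of the Klein quartic has exactly four rational points. Nguyen proved this, assuming a bound on the Mordell--Weil rank, by means of $5581$-adic heights over a field of degree $21$ and a Mordell--Weil sieve. We give a shorter proof which needs no heights, no sieve and no assumption on the rank. It consists of a $2$-descent in a field of degree $8$ and the expansion of two double integrals on five $2$-adic discs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The result}
Let $C$ be the plane curve over $\Q$ defined by the form
\[
f=x^4+3x^3y-3x^2yz-3x^2z^2+6xy^3-6xy^2z+3xyz^2-2xz^3+4y^4+2y^3z-5yz^3,
\]
and let $J$ be its Jacobian. By \cite[Corollary~5.7]{FL}, $C$ is the twist $X_E(7)$ of the Klein quartic attached to the elliptic curve $E\colon y^2=x^3-x^2-16x+29$. This curve has conductor $2^3\cdot7^2$ and $j$-invariant $2^8\cdot7^2$. Put
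\[
P_1=[0:0:1],\qquad P_2=[1:1:1],\qquad P_3=[2:0:1],\qquad P_4=[-1:0:1].
\]

\begin{maintheorem}[Theorem~\ref{thm:main}]
$C(\Q)=\{P_1,P_2,P_3,P_4\}$.
\end{maintheorem}

This is \cite[Conjecture~1.6]{FL}. It is the main theorem of Nguyen \cite{Ngu}, who assumes that $\operatorname{rk}J(\Q)\le3$. We do not need that hypothesis. By \cite[Theorem~1.7]{FL}, the theorem implies the classification of the $7$-adic Galois images of non-CM elliptic curves over $\Q$.

\subsection{Why the earlier proof was long}
The rank of $J(\Q)$ equals the genus, so linear Chabauty fails and one looks for quadratic functions. Those of \cite{Ngu} come from an elliptic quotient of $C$, which is defined over a field of degree $21$. To write them down one needs the class group and eleven fundamental units of that field, a saturated lattice of points on the quotient, and $p$-adic heights at $21$ places above $p=5581$. The $6020$ residue discs at that prime then call for a sieve, which uses $28$ further primes.

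None of these steps occurs below. In exchange we quote one general result that \cite{Ngu} does not use, namely the $p$-adic comparison theorem for unipotent fundamental groups.

\subsection{The idea in one paragraph}
Over $K=\Q(\sqrt{-7})$ the $2$-adic Tate module of $J$ splits as $V\oplus V'$, with both summands of dimension $3$. We use the summand $\bigwedge^2V$ of the second layer of the fundamental group. It corresponds to double integrals of \emph{holomorphic} differentials. Modulo $2$ it is isomorphic to $V'$, so an ordinary $2$-descent shows that its Selmer group is zero. On $C(K)$ the double integrals are therefore given by quadratic polynomials in the single integrals, with nine unknown coefficients each. The curve has twelve small points over $K$, and these determine the coefficients. Six congruences then finish the proof.

\subsection{Plan of the paper}
Sections~\ref{sec:history} and~\ref{sec:overview} contain the history and an outline. The descent occupies Sections~\ref{sec:field} and~\ref{sec:descent}. Section~\ref{sec:identity} derives the identity for the double integrals, Section~\ref{sec:computation} makes it explicit, and Section~\ref{sec:proof} concludes. Section~\ref{sec:remarks} lists the checks made on the calculations.

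\subsection*{What is assumed and what is computed}
No lemma and no numerical result of \cite{Ngu} is used. We quote classical facts about the Klein quartic, the unconditional Odlyzko--Poitou inequality, and the comparison theorem; each is stated where it is needed. The calculations are norms in an octic field and power series modulo small powers of $2$. Their results are printed in the text and in Appendix~\ref{app:data}. They were done by hand and have not been repeated on a computer.

\section{History of the problem and origin of the methods}\label{sec:history}

\subsection{The curve}
Furio and Lombardo \cite{FL} reduced the last two open cases of the $7$-adic classification to the determination of $C(\Q)$. They followed the treatment of $x^2+y^3=z^7$ by Poonen, Schaefer and Stoll \cite{PSS}. Besides the proof in \cite{Ngu}, a proof of their conjecture has been announced by Karabiyik. According to the introduction of \cite{AZB}, it too uses quadratic Chabauty and an elliptic quotient over a field of degree $21$. Arango-Pi\~neros and Zureick-Brown \cite{AZB} obtained the classification unconditionally by a Kummer descent which bypasses $C$ and does not determine $C(\Q)$.

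\subsection{Chabauty--Kim}
Our framework is Kim's \cite{Kim}; Coates and Kim \cite{CK} applied it to curves with CM Jacobian. The work closest to ours is the following.
\begin{itemize}
\item Balakrishnan and Dogra \cite{BD} turn the vanishing of a Selmer group in the second layer into explicit equations, involving integrals $\int(\omega_0\omega_1-\omega_1\omega_0)$. Theorem~\ref{thm:identity} is an instance of their principle.
\item Dogra \cite{Dog} introduced $2$-descent for the Selmer group of the exterior square of the Tate module of a hyperelliptic Jacobian. Berry \cite{Ber} refined it.
\end{itemize}
Fitting unknown coefficients to known points is common in quadratic Chabauty; see \cite{BDMTV}. The descent through even subsets of an eight-element set is modelled on that of Poonen and Schaefer \cite{PS}.

\subsection{What is new here}
We add three observations about $C$. The congruence between $\bigwedge^2V$ and $V'$ reduces the second descent to the first. The automorphisms of $C$ fix the constants of integration, so no Frobenius has to be computed. Finally, $C(K)$ is large enough to determine all the coefficients.

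\section{Overview of the proof}\label{sec:overview}
\begin{enumerate}[label=\textbf{Step \arabic*.}, leftmargin=*]
\item The field $L$ of a $7$-isogeny of $E$ has odd class number, and it has enough units outside $14$ that are independent at $2$ (Section~\ref{sec:field}).
\item Hence global cohomology classes with values in $V$ or $\bigwedge^2V$ are detected at a single prime above $2$ (Section~\ref{sec:descent}).
\item Hence $A(P)=q(u(P))+\ell(u(\bar P))$ on $C(K)$. Here $u$ is the abelian logarithm, $A=\int u\wedge du$, the map $q$ is quadratic and $\ell$ is linear (Section~\ref{sec:identity}).
\item Twelve points determine $q$ and $\ell$. The resulting equations for a rational point have four solutions in $C(\Q_2)$ (Sections~\ref{sec:computation} and~\ref{sec:proof}).
\end{enumerate}

Throughout, $\alpha\in K$ is a root of $X^2+X+2$, a bar denotes conjugation in $K$, and $\fp=(\bar\alpha)$, so that $(2)=\fp\fpb$. We identify $K_\fp$ with $\Q_2$; then $\alpha\equiv-91\pmod{2^{13}}$. We write $\Q_4=\Q_2(\zeta)$, where $\zeta^2+\zeta+1=0$. For a number field $F$, let $\Gamma_F$ be the Galois group of its maximal extension unramified outside $2$, $7$ and $\infty$.

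\section{The octic field}\label{sec:field}

Let $\theta$ be a root of $h=X^8+2X^7+7X^4-14X^2-8X+5$, and put $L=\Q(\theta)$.

\begin{proposition}\label{prop:L}
\begin{enumerate}
\item $L$ has degree $8$ and no subfields other than $\Q$ and $L$. We have $(2)=\fP^4$ with $\Nm\fP=4$, and $(7)=\fq_1\fq_2^7$.
\item $L$ is the field of definition of a line in $E[7]$. It has signature $(2,3)$ and discriminant $-2^8\cdot7^9$.
\item The class number of $L$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $h\equiv(X^2+X+1)^4\pmod2$ and
\begin{equation}\label{eq:taylor}
h(\zeta+X)=(18+14\zeta)+(34-20\zeta)X-(70+84\zeta)X^2-(56-42\zeta)X^3+(77+70\zeta)X^4+\cdots .
\end{equation}
So $h$ is irreducible over $\Q_2$, and $\pi=\theta-\zeta$ is a root of an Eisenstein quartic over $\Q_4$. Similarly $h\equiv(X+2)(X-1)^7\pmod7$ and $h(1)=-7$. This gives the two factorisations, and shows that $\Z[\theta]$ is maximal at $2$ and $7$. The Galois group of $h$ contains a $7$-cycle, so it is primitive.

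(2) The element $r=(\theta^4+2\theta^3-6\theta+2)/(3-2\theta^2)$ satisfies
\[
r^8+14r^6+63r^4+70r^2-7=104\,r .
\]
The $j$-map of $X_0(7)$ is
\begin{equation}\label{eq:j}
j=\frac{(T^2+13T+49)(T^2+5T+1)^3}{T}=1728+\frac{(T^4+14T^3+63T^2+70T-7)^2}{T},
\end{equation}
and $j(E)=1728+104^2$. So $T=r^2$ lies above $j(E)$, and it generates $L$ by (1). Hence $L$ is unramified outside $14$ and has two real places. Finally, $h'(\theta)$ has valuation $4$ at $\fP$ and $9$ at $\fq_2$.

(3) The elements $\theta$, $\theta+1$, $\theta-1$, $\theta+2$ and $\theta^2+3\theta+3$ have norms $5$, $5$, $-7$, $77$ and $28$. So $L$ has six distinct principal primes, of norms $4,5,5,7,7,11$. If the class number were even, these would split in an unramified quadratic extension of $L$. That field would have degree $16$, four real places, and a discriminant $d$ with $\log|d|<46.12$.

Put $\psi(x)=e^{-x^2/12}$, and let $\gamma$ be Euler's constant. For any number field of degree $n$ with $r_1$ real places, the Odlyzko--Poitou inequality \cite{Poi,Odl} states that
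\begin{multline*}
\log|d|\ \ge\ n\Bigl(\gamma+\log4\pi-\int_0^\infty\frac{1-\psi}{\sinh x}\,dx\Bigr)+r_1\Bigl(1-\int_0^\infty\frac{1-\psi}{2\cosh^2(x/2)}\,dx\Bigr)\\
-4\int_0^\infty\psi\,dx+4\sum_{\mathfrak l}\sum_{m\ge1}\frac{\log\Nm\mathfrak l}{1+\Nm\mathfrak l^m}\,\psi(m\log\Nm\mathfrak l),
\end{multline*}
where $\mathfrak l$ runs over the primes and $\pi$ has its usual meaning. The three integrals are less than $0.26$, $0.19$ and $3.07$. For $\Nm\mathfrak l=4,5,7,11$ the inner sum exceeds $0.284$, $0.244$, $0.188$, $0.126$. We obtain the contradiction
\[
\log|d|>16\cdot2.848+4\cdot0.81-12.28+8\cdot1.27>46.6 .\qedhere
\]
\end{proof}

Let $\mathcal U$ be the group of units of $\mathcal O_L[1/14]$ modulo squares. By the proposition, $\mathcal U=H^1(\Gamma_L,\F_2)$, and this space has dimension $8$.

We have $\mathcal O_{L_\fP}/2=\F_4[\pi]/(\pi^4)$, with $\pi=\theta-\zeta$. Write an element of $L_\fP^\times$ as $\pi^n$ times a unit congruent to $e_0(1+e_1\pi+e_2\pi^2+e_3\pi^3)$ modulo $2$, and send it to
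\[
\kappa=(n,\ e_1,\ e_3+e_1e_2+e_1^3)\in\F_2\oplus\F_4^2 .
\]
The last two entries are coefficients of the logarithmic derivative of the unit, so $\kappa$ is a homomorphism. It kills squares, units of $\Q_4$, and elements congruent to $1$ modulo $2$. Let $\kappa'$ be $\kappa$ taken modulo $\kappa(2)$. Then $\kappa'$ kills $\Q_4^\times$.

\begin{lemma}\label{lem:kappa}
The kernel of $\kappa'$ on $\mathcal U$ has dimension $4$.
\end{lemma}
\begin{proof}
The integer $r+\theta$ has norm $28$. By \eqref{eq:j}, the product of the integers $r^2\pm r+7$ divides $2^87^2r^2$, and $\Nm r=-7$. So the five elements below define classes in $\mathcal U$. From \eqref{eq:taylor} we get $\pi^4/2\equiv\zeta^2+\pi+\pi^2+\zeta\pi^3\pmod2$. Also $r\equiv2\theta^6-\theta^4+2\theta^3+2\theta+2\pmod4$, whence $(r^2+r+7)/2\equiv\theta^7+\theta^6+\theta^3+\theta^2+\theta\pmod2$. This gives
\[
\begin{array}{c|ccccc}
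 &2&r+\theta&\theta^2+3\theta+3&r^2+r+7&r^2-r+7\\ \hline
\kappa&(0,\zeta,1)&(1,0,0)&(1,1,0)&(0,\zeta^2,\zeta)&(0,1,\zeta)
\end{array}
\]
These vectors form a basis of $\F_2\oplus\F_4^2$. So $\kappa'$ has rank $4$ on $\mathcal U$.
\end{proof}

\section{A $2$-descent through the octic field}\label{sec:descent}

\subsection{The $2$-torsion}
We use the following facts about the Klein quartic \cite{Elk}. It has good reduction away from $7$. Its automorphism group is $G=\PSL_2(\F_7)\cong\GL_3(\F_2)$ and is defined over $\Q(\mu_7)$. The representation of $G$ on the holomorphic differentials is irreducible, with character field $K$, and a Klein four-subgroup has no invariants in it. For a suitable $g$ of order $7$, the sum $g+g^2+g^4$ acts as the scalar $\alpha$.

The curve $C$ has good reduction outside $14$ \cite[\S6.2]{FL}. Galois acts on its automorphism group $G$ through the representation $\Gamma_\Q\to\PGL_2(\F_7)$ given by $E[7]$, and $\Gamma_K$ is the preimage of $G$. So $\Z[\alpha]$ acts on $J$ over $K$, commuting with $G$. Put
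\[
M=J[\fp],\qquad M'=J[\fpb],\qquad V=V_\fp J,\qquad V'=V_{\fpb}J .
\]
The Weil pairing makes $M$ and $M'$ dual. They are the two simple $\F_2[G]$-modules of dimension $3$, and $\Gamma_K$ acts on them through $G$, since $\GL_3(\F_2)$ has trivial centre.

Let $W$ be the $\F_2$-space of subsets of the set of eight lines in $E[7]$, and let $\one$ be the full set. As a $G$-module, the space of even subsets modulo $\one$ is the sum of the same two simple modules; they come from the two extended Hamming codes, which $\PGL_2(\F_7)$ interchanges. Both this space and $J[2]$ are thus induced from $M$. So there is an exact sequence of $\Gamma_\Q$-modules
\begin{equation}\label{eq:seq}
0\to J[2]\to W/\one\to\F_2\to0 .
\end{equation}
By Shapiro's lemma, $H^1(\Gamma_\Q,W)=\mathcal U$.

\begin{lemma}\label{lem:local}
The decomposition and inertia groups at $\fp$ have images $\fS_4$ and $\fA_4$ in $G$. The group $\fA_4$ fixes the reduction of every point of $C(\Q_2)$ on the smooth model of $C$ over $\overline\Q_2$. It fixes no nonzero vector of $M$. It fixes one nonzero vector $\tau$ of $M'$, namely the class of either of its two orbits on the eight lines.
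\end{lemma}
\begin{proof}
The decomposition group is solvable and transitive on the eight lines. It has order greater than $8$, because the different exponent $4$ of $L_\fP$ is too small for a Galois extension. So it is $\fS_4$. The inertia group has two orbits and cyclic quotient, so it is $\fA_4$. Over $\Q_2^{\rm ur}$ the curve $C$ is the twist of the Klein quartic by the resulting homomorphism onto $\fA_4$. This gives the second assertion.

Now $\fS_4$ is a maximal parabolic subgroup of $\GL_3(\F_2)$. Hence $J[2]^{\fA_4}=\{0,\tau\}$, and $\tau$ lies in $M$ or in $M'$. The endomorphism $\alpha$ is a unit on the Lie algebra at $\fp$, so $M'$ is the $2$-torsion of the reduced Jacobian. It remains to find an invariant vector there.

In characteristic $2$ the stabiliser of a point on a curve has a normal Sylow $2$-subgroup. So $\fS_4$ moves the reduction of $P_1$ to a second point fixed by $\fA_4$. The difference of the two points is nonzero and invariant. It is killed by $4$, because the sum of the elements of the four-subgroup is zero on $J$. A multiple of it is the required vector.
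\end{proof}

\subsection{Two cohomology classes}
A Sylow $2$-subgroup of $G$ permutes the eight lines freely, so $W$ is a projective $G$-module. Therefore $H^1(G,W/\one)=H^2(G,\F_2)$. This group has order $2$ and is generated by the class of the extension $\SL_2(\F_7)$.

Let $\varepsilon_0$ be the image of $1$ under the connecting map of \eqref{eq:seq}. It is nonzero on $G$ and invariant under $\PGL_2(\F_7)$. So on $G$ it is a sum $\varepsilon+\varepsilon'$ of nonzero classes with values in $M$ and $M'$. By \eqref{eq:seq}, each of $\varepsilon$ and $\varepsilon'$ maps to the generator of $H^1(G,W/\one)$. That generator is nonzero on $\fA_4$, because $\SL_2(\F_7)$ has only one involution. Hence $\varepsilon$ and $\varepsilon'$ are nonzero on $\fA_4$.

The group $\Gamma_L$ acts on a line of $E[7]$ by a character with values in $\F_7^\times$. Let $\eta\in\mathcal U$ be its cube. Under Shapiro's lemma $\eta$ comes from $H^1(\GL_2(\F_7),W)$, and its image $\eta_0$ in the cohomology of $W/\one$ comes from $\PGL_2(\F_7)$. The class $\eta_0$ is nonzero on $G$, because $\eta(-1)\ne1$ while $\SL_2(\F_7)$ has no quadratic character. So on $G$ it is the common image of $\varepsilon$ and $\varepsilon'$.

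\begin{lemma}\label{lem:kernel}
The kernel of $\kappa'$ on $\mathcal U$ is generated by $-1$, $2$, $7$ and $\eta$.
\end{lemma}
\begin{proof}
These classes are independent, since $L$ has no quadratic subfield and $\eta_0\ne0$. By Lemma~\ref{lem:kappa} it suffices to show that $\kappa(\eta)=0$. The Swan conductor of $E[7]$ at $2$ is $1$, so both of its breaks are $\frac12$. Since $L_\fP$ has ramification index $4$, the character $\eta$ has conductor dividing $\fP^3$ there. Its Kummer class is therefore represented by an element of $1+\fP^6$.
\end{proof}

\subsection{The descent}
\begin{proposition}\label{prop:descent}
The restriction map $H^1(\Gamma_K,M)\to H^1(K_\fp,M)$ is injective.
\end{proposition}
\begin{proof}
By Shapiro's lemma, an element of the kernel is a class $\beta\in H^1(\Gamma_\Q,J[2])$ whose restriction to $\Q_2$ lies in $H^1(\Q_2,M')$. By Lemma~\ref{lem:local}, local duality and the Euler characteristic formula, this last space has dimension $4$. The classes $\chi\tau$ with $\chi\in H^1(\Q_2,\F_2)$ span a subspace of dimension $3$, because $M'/\tau$ has no invariants. This subspace does not contain $\varepsilon'$: otherwise $\chi$ would factor through $\fS_4$, and $\varepsilon'$ would vanish on $\fA_4$. So
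\[
\beta|_{\Q_2}=\chi\tau+e\varepsilon'\qquad\text{for some $\chi$ and some }e\in\{0,1\}.
\]

Let $\beta_0$ be the image of $\beta$ in $H^1(\Gamma_\Q,W/\one)$. The obstruction to lifting $\beta_0$ to $W$ is a Brauer class of $\Z[1/14]$ which is split by $L$. It is trivial at $7$ and $\infty$, where $L$ has places of degree $1$, so it is trivial. Let $\delta\in\mathcal U$ be a lift.

Over $\Q_2$, the class $\delta\eta^e$ comes from the submodule of $W$ spanned by the two orbits of $\fA_4$. In other words it comes from $\Q_4^\times$. Hence $\kappa'(\delta)=0$, and Lemma~\ref{lem:kernel} gives $\beta_0=0$ or $\beta_0=\eta_0$.

If $\beta_0=\eta_0$, then the restriction of $\beta$ to $\Gamma_K$ is $\varepsilon$ or $\varepsilon'$. This is impossible, since conjugation fixes that restriction and interchanges $M$ and $M'$. So $\beta_0=0$, and $\beta$ is $0$ or $\varepsilon_0$. The $M$-component $\varepsilon$ of $\varepsilon_0$ is nonzero over $\Q_2$, so $\beta=0$.
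\end{proof}

\begin{corollary}\label{cor:inj}
The following restriction maps are injective:
\[
H^1(\Gamma_K,V)\to H^1(K_\fp,V),\qquad H^1(\Gamma_K,\textstyle\bigwedge^2V)\to H^1(K_{\fpb},\bigwedge^2V).
\]
\end{corollary}
\begin{proof}
Let $T=T_\fp J$, so that $T/2T=M$. By Lemma~\ref{lem:local}, $H^1(K_\fp,T)$ is torsion-free. Consider the kernel of $H^1(\Gamma_K,T)\to H^1(K_\fp,T)$. By the proposition each of its elements is divisible by $2$ in $H^1(\Gamma_K,T)$, and the half lies in the kernel again. The kernel is finitely generated over $\Z_2$, so it is zero.

The reduction of $\bigwedge^2T$ is $\bigwedge^2M\cong M^\vee\cong M'$. So the same argument applies to $\bigwedge^2T$ at $\fpb$, using the conjugates of Lemma~\ref{lem:local} and Proposition~\ref{prop:descent}.
\end{proof}

\section{The key identity}\label{sec:identity}

\subsection{A symmetric base point}
The second graded piece of the $\Q_2$-unipotent fundamental group of $C_{\overline\Q}$ is the quotient of $\bigwedge^2(V\oplus V')$ by a line in $V\otimes V'$. So at each base point $P$ that group has a quotient
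\[
1\to\textstyle\bigwedge^2V\to U_P\to V\oplus V'\to1 .
\]
Let $\Pi(P,P')$ be the corresponding spaces of paths. Both $G$ and the Galois group of $K$ act on this system. Let $\Sigma_P$ be the space of families
\[
(\gamma_g)_{g\in G},\qquad\gamma_g\in\Pi(P,gP),\qquad\gamma_{gg'}=g(\gamma_{g'})\circ\gamma_g .
\]
These are the splittings of an extension of $G$ by $U_P$. The graded pieces of $U_P$ have no $G$-cohomology in degrees $0$, $1$, $2$. So $U_P$ acts simply transitively on $\Sigma_P$ by conjugation.

A path from $P$ to $P'$ carries $\Sigma_P$ to $\Sigma_{P'}$, and $g$ carries $\Sigma_P$ to $\Sigma_{gP}$. Thus $\Sigma_P$ is the space of paths to $P$ from an additional base point which is fixed by $G$ and by Galois. The fundamental group at this base point is $U=\operatorname{Aut}_{U_P}(\Sigma_P)$, and both groups act on it.

As $G$-modules, $\bigwedge^2V\cong V'\not\cong V$. So the isotypic decomposition of $\operatorname{Lie}U$ is $V\oplus N$, where $N$ is the centre and is an extension of $V'$ by $\bigwedge^2V$. This decomposition is stable under $\Gamma_K$, which acts on $G$ by inner automorphisms. We may therefore write
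\begin{equation}\label{eq:law}
U=V\times N,\qquad(v,n)(v',n')=(v+v',\ n+n'+\tfrac12v\wedge v').
\end{equation}

\subsection{The functions $u$ and $A$}
We use the comparison theorem in the following form (\cite{Ols}, \cite[\S\S1--2]{Kim}; see \cite{AIK} for curves over arbitrary $p$-adic fields).

\begin{quote}
\emph{For a smooth proper curve with good reduction over a finite extension of $\Q_p$, the unipotent \'etale path spaces between rational points are crystalline. Their filtered $\varphi$-modules are the de Rham path spaces, functorially and compatibly with composition. Between two points of one residue disc, the Frobenius-invariant path is parallel transport.}
\end{quote}

Apply this over an extension of $K_\fp$ or $K_{\fpb}$ over which $G$ is defined and $C$ has good reduction. By functoriality it applies to $\Sigma_P$ and $U$. Put $B_e=B_{\rm cris}^{\varphi=1}$. The weights of $U$ are negative, so $\Sigma_P$ has a unique Galois-fixed $B_e$-point $p_e$. It also has a Galois-fixed $B_\dR^+$-point $p_+$. Both descend to the local field of definition of $P$: the first by uniqueness, and the second because a finite group has no cohomology in a unipotent group of characteristic $0$. Write $p_+=p_e\,d(P)$. Then $d(P)\in D_\dR(U)$ is well defined modulo $F^0$.

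Let $\fg=\operatorname{Lie}J_{\Q_2}$, and let $\omega$ be the tautological $\fg$-valued differential on $C$. At $\fp$ we have $D_\dR(V)=\fg$ with $F^0=0$, and $D_\dR(V')=F^0$. At $\fpb$ the roles of $V$ and $V'$ are reversed. So at $\fp$ the subgroup $F^0$ of $D_\dR(U)$ is central, and the quotient is $\fg\times\bigwedge^2\fg$ with the law \eqref{eq:law}. For $P\in C(\overline\Q_2)$ we define $u$ and $A$ by
\[
d(P)=\bigl(u(P),\tfrac12A(P)\bigr).
\]

\begin{lemma}\label{lem:uA}
The functions $u$ and $A$ are $G$-equivariant, and are analytic on the residue discs of the smooth model. With suitable sign conventions they satisfy
\[
du=\omega,\qquad dA=u\wedge du .
\]
The sum of $u$ over the four points of a line section is zero.
\end{lemma}
\begin{proof}
Equivariance holds by construction. The Hodge filtration trivialises the de Rham path torsor modulo $F^0$. Its connection is then given by a holomorphic $G$-invariant form with values in $\fg\oplus\bigwedge^2\fg$. The first component is $\omega$. The second is zero, since $\operatorname{Hom}_G(\fg,\bigwedge^2\fg)=0$. Parallel transport in the group \eqref{eq:law} gives the two differential equations. Finally, $u(P)-u(P')$ is the abelian logarithm of $P-P'$. So the sum of $u$ over a line section does not depend on the line. It is therefore $G$-invariant, and hence zero.
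\end{proof}

\subsection{The identity}
\begin{theorem}\label{thm:identity}
There are a homogeneous quadratic map $q$ and a linear map $\ell$ from $\fg$ to $\bigwedge^2\fg$ such that
\[
A(P)=q\bigl(u(P)\bigr)+\ell\bigl(u(\bar P)\bigr)\qquad\text{for all }P\in C(K).
\]
\end{theorem}
\begin{proof}
Let $R_i\in C(K)$ and $m_i\in\Q_2$ be finitely many points and scalars, and put $u_i=u(R_i)$. Suppose that
\[
\sum m_i\,u_i\otimes u_i=0,\qquad\sum m_i\,u(\bar R_i)=0 .
\]
By linear algebra it is enough to prove that $\sum m_iA(R_i)=0$.

\emph{Global.} A point $p_i\in\Sigma_{R_i}(\Q_2)$ gives a cocycle $(\xi_i,\nu_i)\colon\Gamma_K\to V\times N$. Its class in $H^1(\Gamma_K,V\oplus V')$ is the Kummer class of $R_i$ minus a quarter of a line section. By Corollary~\ref{cor:inj}, the class of $\xi_i$ depends linearly on $u_i$. Changing the $p_i$, we can make the cocycle $\xi_i$ itself depend linearly on $u_i$. We have
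\[
\nu_i(\sigma\sigma')=\nu_i(\sigma)+\sigma\nu_i(\sigma')+\tfrac12\,\xi_i(\sigma)\wedge\sigma\xi_i(\sigma'),
\]
and the last term is quadratic in $u_i$. So $\nu=\sum m_i\nu_i$ is a cocycle with values in $N$. By the conjugate of Corollary~\ref{cor:inj}, the image of $\nu_i$ in $H^1(\Gamma_K,V')$ depends linearly on $u(\bar R_i)$. So the image of $\nu$ is zero, and $[\nu]\in H^1(\Gamma_K,\bigwedge^2V)$. Here and below we use that $V'$ has no invariants, globally or above $2$.

\emph{Local.} Fix a prime above $2$. Write $p_i=p_e\cdot(x_i,y_i)$ with $(x_i,y_i)\in U(B_e)$. On the decomposition group,
\[
\xi_i(\sigma)=\sigma x_i-x_i,\qquad\nu_i(\sigma)=\sigma y_i-y_i-\tfrac12\,x_i\wedge\sigma x_i .
\]
The first equation determines $x_i$, so $x_i$ is linear in $u_i$. Hence $\nu(\sigma)=\sigma y-y$, where $y=\sum m_iy_i$.

Write $d(R_i)=(v_i,n_i)$. We have $v_i=u_i$ at $\fp$, and we may take $v_i=0$ at $\fpb$. Since $(x_i,y_i)\in d(R_i)\,U(B_\dR^+)$, we get
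\[
y_i\equiv n_i+\tfrac12\,v_i\wedge x_i\pmod{N\otimes B_\dR^+}.
\]
The last term is again quadratic in $u_i$, so $y\equiv\sum m_in_i$. Thus the local class of $\nu$ is the Bloch--Kato exponential of $\sum m_in_i\in D_\dR(N)/F^0$. The exponential is injective for $N$ and for $V'$, because their weights are negative.

\emph{Conclusion.} At $\fpb$ we have $D_\dR(N)/F^0=D_\dR(V')/F^0$. The image of $[\nu]$ in the cohomology of $V'$ is zero, so $[\nu]$ vanishes at $\fpb$. By Corollary~\ref{cor:inj}, $[\nu]=0$. At $\fp$ this says that $\sum m_iA(R_i)=0$.
\end{proof}

\begin{remark}
The term $\ell$ is needed because the extension $N$ need not split. It is governed by the Ceresa cycle of $C$; see \cite{HM}.
\end{remark}

\section{The computation at $p=2$}\label{sec:computation}

\subsection{Five discs and twelve points}
Sort the primitive triples $(x,y,z)\in\Z_2^3$ by the parities of $x$ and $z$. They can be scaled to the following forms, with $t,y,m\in\Z_2$.
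\[
\begin{array}{lll}
\Delta_1:&[2t:y:1-2t],&f\equiv y,\\
\Delta_2:&[1-2t:y:2t],&f\equiv y+1,\\
\Delta_3:&[2t-1:y:1],\ y\text{ even},&f/2\equiv y^2+y,\\
\Delta_4:&[2t+1:y:1],\ y\text{ odd},&f/2\equiv y^2+y,\\
\Delta_5:&[2m-2t:1:2t],&f/4\equiv m+1 .
\end{array}
\]
The congruences are modulo $2$. By Hensel's lemma, $C(\Q_2)$ is the union of five discs $\Delta_i$, each parametrised by $t\in\Z_2$.

We have the factorisations
\begin{align*}
f(x,x,z)&=7x(x-z)(2x^2+xz+z^2),\\
f(x,y,0)&=(x^2-xy+2y^2)(x^2+4xy+2y^2),\\
f(x,y,x+2y)&=-2(2x^2+3xy+2y^2)(x^2+5xy+8y^2).
\end{align*}
So $C(K)$ contains the following four points and their conjugates:
\[
Q_1=[1:1:\alpha],\quad Q_2=[-\alpha:1:0],\quad Q_3=[\alpha:\bar\alpha:\bar\alpha-1],\quad Q_4=[\alpha-2:1:\alpha].
\]
The lines $y=0$, $x+z=-\alpha y$, $x=y$ and $x+z=-\bar\alpha y$ cut out the divisors
\begin{equation}\label{eq:lines}
\begin{gathered}
P_1+P_3+2P_4,\qquad P_4+\bar Q_1+Q_2+Q_3,\\
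P_1+P_2+Q_1+\bar Q_1,\qquad P_4+Q_1+\bar Q_2+\bar Q_3 .
\end{gathered}
\end{equation}

Identify $\fg$ with $\Q_2^3$ so that $\omega=(x,y,z)\,(z\,dx-x\,dz)/f_y$. On each disc, the coefficient of $t^n$ in $\omega/dt$ has valuation at least $n/2$. This follows from the formal implicit function theorem after replacing $t$ by $t/\sqrt2$ and $m$ by $m/\sqrt2$. It bounds the tails of all the series below. On each disc put
\[
\delta u=\int_0^t\omega,\qquad I=\int_0^t\delta u\wedge\omega .
\]
A disc cannot dominate the special fibre of the smooth model, so it lies in one residue disc. Lemma~\ref{lem:uA} therefore gives
\begin{equation}\label{eq:incr}
u(t)=u(0)+\delta u,\qquad A(t)=A(0)+u(0)\wedge\delta u+I .
\end{equation}

\subsection{The constants of integration}
The $56$ points of $C$ with stabiliser of order $3$ form one orbit of $G$. They are the zeros of Klein's covariant of degree $14$, which is the determinant of the Hessian matrix of $f$ bordered by the gradient of the Hessian \cite{Elk}. Four of them lie in the disc $|t|\le1$ around $P_4$, and four in the disc $|2t|<1$ around $P_1$, where the series still converge. The corresponding Weierstrass polynomials are
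\begin{equation}\label{eq:quartics}
\begin{aligned}
&t^4+116t^3+34t^2+410t+377\pmod{512}&&\text{around }P_4,\\
&w^4+24w^3+28w^2+52w+28\pmod{64},\quad w=2t,&&\text{around }P_1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:average}
On $\Delta_1$ and on $\Delta_3$, we have $u(0)=-\frac14\sum\delta u$ and $A(0)=-\frac14\sum I$. The sums run over the four roots of the corresponding polynomial.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local} and its proof, the stabiliser of the residue disc contains $\fA_4$ and does not contain $\fS_4$, so it is $\fA_4$. The disc thus has $14$ translates, and it contains exactly four of the $56$ points. These are permuted by $\fA_4$, which has no invariants in $\fg$ or $\bigwedge^2\fg$. Hence $u$ and $A$ sum to zero over them. Now use \eqref{eq:incr}, noting that $u(0)\wedge\sum\delta u=0$.
\end{proof}

The lemma gives $u(P_4)$. The four divisors \eqref{eq:lines} then give $u(0)$ on $\Delta_1,\Delta_2,\Delta_4,\Delta_5$, in this order. We write $u=a\,e_a+b\,e_b+c\,e_c$ in the basis defined by
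\[
u(P_4)=e_b,\qquad u(P_1)=-e_a-e_b,\qquad u(P_2)=e_b+\tfrac14e_c .
\]
Modulo $128$ we find $e_a\equiv(59,-34,16)$, $e_b\equiv(18,-5,37)$ and $e_c\equiv(-38,26,35)$, so this is a basis of $\Z_2^3$. The series $\delta u$ are listed in Appendix~\ref{app:data}. At the twelve points they give the following values, modulo $128\Z_2$.

\begin{center}
\begin{tabular}{ccrl@{\qquad}ccrl}
\toprule
disc&point&$t$&$(a,b,c)$&disc&point&$t$&$(a,b,c)$\\
\midrule
$\Delta_1$&$P_1$&$0$&$(-1,-1,0)$&$\Delta_4$&$P_2$&$0$&$(0,1,1/4)$\\
&$P_3$&$43$&$(1,-1,0)$&&$Q_1$&$22$&$(50,-29,305/4)$\\
$\Delta_2$&$Q_2$&$0$&$(-1,-1,23/2)$&&$Q_4$&$-45$&$(-21,-41,153/4)$\\
&$\bar Q_1$&$23$&$(-49,29,103/2)$&$\Delta_5$&$\bar Q_2$&$0$&$(-1,-1,-89/8)$\\
$\Delta_3$&$P_4$&$0$&$(0,1,0)$&&$\bar Q_3$&$-22$&$(-49,29,-521/8)$\\
&$Q_3$&$23$&$(50,-29,65)$&&$\bar Q_4$&$45$&$(20,41,719/8)$\\
\bottomrule
\end{tabular}
\end{center}

Only two components of $A$ are needed. Let $A_1$ be the coefficient of $e_a\wedge e_b$ in $A$, and let $A_2+bc$ be that of $e_b\wedge e_c$; the term $bc$ is split off to reduce denominators. Let $I_1,I_2$ be the same two coefficients of $I$. Then \eqref{eq:incr} becomes
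\begin{equation}\label{eq:A12}
\begin{aligned}
A_1(t)-A_1(0)&=a(0)\,\delta b-b(0)\,\delta a+I_1,\\
A_2(t)-A_2(0)&=-2c(0)\,\delta b-\delta b\,\delta c+I_2 .
\end{aligned}
\end{equation}
Lemma~\ref{lem:average} and the data in the appendix give
\begin{equation}\label{eq:abs}
(A_1,A_2)(P_4)\equiv(13,11),\qquad(A_1,A_2)(P_1)\equiv(1,10)\pmod{16}.
\end{equation}

\subsection{The coefficients}
For two vectors $u=(a,b,c)$ and $u'=(a',b',c')$ put
\[
\phi(u,u')=\Bigl(\frac{a^2}2,\ \frac{b^2-b'}4,\ c^2,\ ab,\ 2ac,\ 2bc,\ a',\ 8c',\ b'\Bigr).
\]
By Theorem~\ref{thm:identity} there are $k_1,k_2\in\Q_2^9$ such that
\begin{equation}\label{eq:k}
A_j(P)=k_j\cdot\phi\bigl(u(P),u(\bar P)\bigr)\qquad\text{for }P\in C(K),\ j=1,2 .
\end{equation}
We evaluate this at $P_4$ and $P_1$ using \eqref{eq:abs}, and on the seven differences of known points within a disc using \eqref{eq:A12}. This gives the following linear system. Its entries lie in $\Z_2$ and are shown modulo $32$, except that the right-hand side of the first row is known modulo $16$.
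\[
\begin{array}{c|rrrrrrrrr|rr}
&\multicolumn{9}{c|}{\phi}&A_1&A_2\\ \hline
P_4&0&0&0&0&0&0&0&0&1&13&11\\
2P_1&1&1&0&2&0&0&30&0&30&2&20\\
\frac12(P_3-P_1)&0&0&0&31&0&0&1&0&0&13&20\\
\bar Q_1-Q_2&16&25&24&18&0&2&19&27&4&22&10\\
Q_3-P_4&2&11&1&22&4&6&15&23&28&31&15\\
Q_1-P_2&2&11&22&22&9&25&15&26&28&14&15\\
2(Q_4-P_2)&25&20&14&26&19&30&8&26&16&20&18\\
2(\bar Q_3-\bar Q_2)&0&18&11&4&16&17&6&24&8&20&15\\
4(\bar Q_4-\bar Q_2)&30&24&7&12&19&14&16&24&0&16&6
\end{array}
\]
The matrix is invertible modulo $2$, and its last column is even below the first row. So $k_1,k_2\in\Z_2^9$, and
\begin{equation}\label{eq:sol}
k_1\equiv(31,23,1,18,19,1,31,24,13),\qquad k_2\equiv(5,13,21,13,11,28,1,20,11).
\end{equation}
These congruences hold modulo $32$ in the first eight entries and modulo $16$ in the last.

\subsection{The two functions}
On $C(\Q_2)$ define
\[
F_j=A_j-k_j\cdot\phi(u,u)\qquad(j=1,2).
\]
By \eqref{eq:k}, both functions vanish on $C(\Q)$. For a known point $R$, let $D(R)$ be the half of its disc given by $t=t(R)+2s$ with $s\in\Z_2$. The table of points shows that the sets in the next proposition cover $C(\Q_2)$.

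\begin{proposition}\label{prop:congr}
The following congruences of power series hold.
\[
\begin{array}{ll@{\qquad}l}
\text{\rm(a)}&\Delta_1&F_1\equiv t+t^2\pmod2\\
\text{\rm(b)}&D(P_2)&2F_1\equiv s\pmod2\\
\text{\rm(c)}&D(P_4)&F_1\equiv4(s+s^2+s^3)\pmod8\\
\text{\rm(d)}&D(\bar Q_1),\ D(Q_3)&2F_1\equiv1\pmod2\\
\text{\rm(e)}&D(Q_2),\ D(\bar Q_2),\ D(Q_4)&F_2-3F_1\equiv4\pmod8\\
\text{\rm(f)}&D(\bar Q_4)&F_2-11F_1\equiv8\pmod{16}
\end{array}
\]
\end{proposition}
\begin{proof}
By \eqref{eq:k}, the constant term of $F_j$ on $D(R)$ is
\[
k_j\cdot\bigl(\phi(u(R),u(\bar R))-\phi(u(R),u(R))\bigr),
\]
which is read from the table of points. The other terms come from \eqref{eq:A12} and the appendix. In both cases the first eight entries of $k_j$ are multiplied by elements of $\frac12\Z_2[[s]]$, and the last by an element of $\Z_2[[s]]$. So \eqref{eq:sol} determines $F_j$ modulo $16$ on each $D(R)$, and likewise on $\Delta_1$.

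Substitution gives (a)--(d). On the remaining four half-discs it gives
\[
\begin{array}{l|l|l|c}
&2F_1&2F_2&\text{modulo}\\ \hline
D(Q_2)&6s&8+2s&16\\
D(\bar Q_2)&5s+8s^2+8s^3+8s^4&8+15s+8s^2+8s^3+8s^4&16\\
D(Q_4)&3+5s+8s^2+8s^4&1+15s+8s^2+8s^4&16\\
D(\bar Q_4)&29+7s+24s^2+8s^3+24s^4&15+13s+8s^2+24s^3+8s^4&32
\end{array}
\]
These imply (e) and (f).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{theorem}\label{thm:main}
$C(\Q)=\{P_1,P_2,P_3,P_4\}$.
\end{theorem}
\begin{proof}
A rational point is a common zero of $F_1$ and $F_2$ in $C(\Q_2)$. By Proposition~\ref{prop:congr}(d)--(f), it lies in $\Delta_1$, $D(P_2)$ or $D(P_4)$. The polynomials $t+t^2$, $s$ and $s+s^2+s^3$ have respectively two, one and one roots in $\F_2$, all of them simple. By (a)--(c) and Hensel's lemma, $F_1$ has exactly four zeros in these three sets. They are $P_1,P_3,P_2$ and $P_4$.
\end{proof}

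\section{Remarks}\label{sec:remarks}

\subsection{How the computations were checked}
The expansions of $\omega$ were carried out modulo $2^{10}$. At that precision, integration loses the last binary digit of the coefficients of $t^{16}$ on $\Delta_3$ and $\Delta_4$. These digits were recovered from further linear equivalences among the twelve points. The polynomials \eqref{eq:quartics} were computed from the $\fS_4$-invariant conic
\[
y^2+4(59x^2+266xy+209xz-11yz-161z^2)\pmod{2^{11}},
\]
which meets $C$ in the same eight points. The following checks were made.
\begin{enumerate}
\item The parametrisations of $\Delta_3$, $\Delta_4$ and $\Delta_5$ reproduce the coordinates of $Q_3$, $Q_1$, $Q_4$ and $\bar Q_4$.
\item The line section $Q_3+Q_4+\bar Q_3+\bar Q_4$ is not among the divisors \eqref{eq:lines}. The tabulated values of $u$ sum to zero on it.
\item The functions $u$ and $A$ were expanded a second time, in the model $x^4+y^4+z^4+3\alpha(x^2y^2+y^2z^2+z^2x^2)=0$, with the points located by their $j$-invariants. This reproduced $u(\bar Q_1)$, and $A_1,A_2$ at $P_1$ and $P_3$ modulo $16$.
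\item The second expansion also gave $(A_1,A_2)(Q_2)\equiv(5/4,\,25/4)\pmod8$. This is a tenth equation for each $k_j$, not used in the proof, and the vectors \eqref{eq:sol} satisfy it.
\end{enumerate}

\subsection{The rank}
The hypothesis of \cite{Ngu} follows from the descent. By Corollary~\ref{cor:inj}, the logarithm embeds $J(K)\otimes_{\Z[\alpha]}K_\fp$ in $\fg$. Since $J(K)\otimes\Q=J(\Q)\otimes K$, we get $\operatorname{rk}J(\Q)\le3$.

\appendix
\section{Data}\label{app:data}

\subsection{The series on the five discs}
For $\delta a,\delta b,\delta c$ we list the coefficients of $t,t^2,\dots$ modulo $128$. For $I_1,I_2$ we list those of $t^3,t^4,\dots$ modulo $32$ (modulo $64$ on $\Delta_1$). All later coefficients vanish to this precision.

\begin{center}\small
\begin{tabular}{ccl}
\toprule
$\Delta_1$&$\delta a$&$20,38,112,96,64,64$\\
&$\delta b$&$36,44,24,32,0,64$\\
&$\delta c$&$-26,30,8,24$\\
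&$I_1$&$8,16,16$\\
&$I_2$&$16,8,48,32$\\
\midrule
$\Delta_2$&$\delta a$&$26,-54,16,-32,0,64$\\
&$\delta b$&$46,4,56,-16,0,64$\\
&$\delta c$&$-2,6,-40,-56,64$\\
&$I_1$&$20,8,16$\\
&$I_2$&$20$\\
\midrule
$\Delta_3$&$\delta a$&$-21,56,68,-15,72,-12,32,-12,64,48$\\
&$\delta b$&$40,6,-18,42,28,-12,-16,48,-16,16,0,-32$\\
&$\delta c$&$-5,35,30,-21,76,72,64,24,-16,0,64,64,0,0,0,64$\\
&$I_1$&$22,13,2,6,26,16,4,20,8,24,0,0,0,16$\\
&$I_2$&$18,11,8,20,18,6,12,4,16,0,16,16,0,16$\\
\midrule
$\Delta_4$&$\delta a$&$-39,-25,8,17,64,36,32,4,96,16$\\
&$\delta b$&$13,-59,78,32,52,60,-16,-16,48,-16,0,32$\\
&$\delta c$&$28,33,14,27,28,48,96,80,16,64,64,64,0,0,0,64$\\
&$I_1$&$22,27,7,17,18,28,0,16,8,16,0,0,0,16$\\
&$I_2$&$11,23,17,21,14,30,12,28,0,16,16,16,0,16$\\
\midrule
$\Delta_5$&$\delta a$&$70,85,16,58,96,40,32,24,0,64$\\
&$\delta b$&$-43,75,56,22,24,16,96,64,64,64$\\
&$\delta c$&$61,-14,-28,30,8,72,32,-24,64$\\
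&$I_1$&$3,0,22,16,16,4,8,24,0,16$\\
&$I_2$&$9,14,20,10,24,4,24,24,0,16$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The sums in Lemma~\ref{lem:average}}
On $\Delta_3$, the power sums of the four roots, of degrees $1$ to $16$, are
\[
140,76,42,196,184,104,174,4,140,52,50,84,216,80,230,132\pmod{256}.
\]
All power sums are even, so the table gives $\sum I_1\equiv12$ and $\sum I_2\equiv20\pmod{64}$.

On $\Delta_1$ the roots have $|w|=2^{-1/2}$, and we expand in $w$. The power sums of degrees $3$ to $11$ are $4\pmod{64}$ and $48,16,144,144,64,64,0,64\pmod{256}$. Up to terms whose sum over the roots is divisible by $64$,
\begin{align*}
I_1&=w^3+w^4+\tfrac12w^5+3w^6+\tfrac34w^8+\tfrac12w^{11},\\
I_2&=2w^3+\tfrac12w^4+\tfrac32w^5+\tfrac12w^6+\tfrac12w^7+\tfrac34w^8+\tfrac12w^{11}.
\end{align*}
So $\sum I_1\equiv60$ and $\sum I_2\equiv24\pmod{64}$. This gives \eqref{eq:abs}.

\end{document}
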